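\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A classification of the equilibria of Onsager's model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all critical points of Onsager's free energy for hard rods in the plane, with the exact excluded area kernel $|\sin(\theta-\theta')|$, at every concentration $\lambda>0$. Up to rotation they are the isotropic state and one further state for each integer $n\geq1$ with $\lambda>\frac{\pi}{2}(4n^2-1)$. The $n$th state is nondegenerate modulo rotations and has Morse index $2(n-1)$. Hence the bifurcation diagram has no folds, secondary bifurcations or isolas, and the nematic minimizer is unique for all $\lambda>\frac{3\pi}{2}$.
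\end{abstract}

\begin{center}
{\bf\small Key words.}
{\small Doi--Onsager Model $\cdot$ Nematic Liquid Crystals $\cdot$ Exact Multiplicity\\ Global Bifurcation $\cdot$ Smoluchowski Equation}
\end{center}
\tableofcontents

\section{Introduction}

The basic mean-field model for the alignment of hard rods is due to Onsager \cite{onsager}. In the plane the orientation of a rod is a point of $\T=\R/\pi\Z$, and a probability density $f$ on $\T$ has free energy
\begin{equation}\label{eq:F}
\cF(f)=\int_\T f\log f\,d\theta+\frac{\lambda}{2}\int_\T\int_\T|\sin(\theta-\theta')|\,f(\theta)f(\theta')\,d\theta\,d\theta',
\end{equation}
where $\lambda>0$ is the concentration. An \emph{equilibrium} is a probability density which solves the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
f=\frac{e^{-U}}{\int_\T e^{-U}},\qquad U(\theta)=\lambda\int_\T|\sin(\theta-\theta')|\,f(\theta')\,d\theta' .
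\end{equation}
This is also called the two-dimensional Doi--Onsager model. It is often posed on $\R/2\pi\Z$, which changes nothing since $U$ is always $\pi$-periodic.

Rotations $f(\cdot+\theta_0)$ of an equilibrium are again equilibria. The \emph{isotropic state} $f_0\equiv1/\pi$ solves \eqref{eq:EL} for all $\lambda$, and the linearization there is singular at the values
\[
\lambda_n:=\tfrac{\pi}{2}(4n^2-1),\qquad n\geq1 .
\]
We show that each of these values is responsible for exactly one solution, and that there are no others.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ and $n\geq1$. If $\lambda>\lambda_n$, then up to rotation there is exactly one equilibrium $f_n$ with minimal period $\pi/n$. If $\lambda\leq\lambda_n$, there is none. Thus, with $N:=\#\{n\geq1:\lambda_n<\lambda\}$, the equilibria are precisely the rotations of $f_0,f_1,\dots,f_N$.

When rotated to have a minimum at $\theta=0$, the state $f_n$ is even and depends analytically on $\lambda\in(\lambda_n,\infty)$. It tends to $f_0$ as $\lambda\downarrow\lambda_n$, and its order parameter $|\int_\T f_ne^{2in\theta}d\theta|$ is strictly increasing in $\lambda$.
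\end{theorem}

A complete list of equilibria has long been available when $|\sin|$ is replaced by the Maier--Saupe kernel $\sin^2$, in both two and three dimensions \cite{cv,fs,lzz}. That kernel has finite rank, so the Euler--Lagrange equation reduces to finitely many scalar equations. Onsager's kernel couples all Fourier modes, and the results for it have been partial.

Kayser and Ravech\'e \cite{kr} analyzed the bifurcation at $\lambda_1=\frac{3\pi}{2}$, and the higher branches were studied in \cite{wz}. Chen, Li and Wang \cite{clw} reduced \eqref{eq:EL} to an ordinary differential equation, and proved the symmetry of solutions and the existence of multiple solutions. Bifurcation and degree theory were applied in \cite{lv,ny}, giving uniqueness of the isotropic state at low concentration and branches of nontrivial solutions. More recently, Mun and Rosenzweig \cite{mr} used a sharp Lebedev--Milin inequality to prove that the phase transition is continuous and takes place at $\lambda_1$. This identifies the \emph{global minimizer} of $\cF$ for $\lambda\leq\lambda_1$. To our knowledge the exact number of equilibria has remained open, as has the uniqueness of the minimizer throughout the range $\lambda>\lambda_1$.

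The main step in our proof is a positivity estimate for the second variation of $\cF$, valid at every nonconstant equilibrium regardless of its amplitude. The same estimate determines the stability of each state. Below, \emph{index} and \emph{nullity} refer to the second variation on the functions in $L^2(\T)$ with mean zero.

\begin{theorem}\label{thm:index}
For $1\leq n\leq N$ the equilibrium $f_n$ has index $2(n-1)$ and nullity one, with kernel spanned by $f_n'$. The isotropic state has index $2N$. If $N\geq1$, then
\[
\cF(f_1)<\cF(f_2)<\dots<\cF(f_N)<\cF(f_0).
\]
Up to rotation $\cF$ has a unique global minimizer, namely $f_0$ for $\lambda\leq\frac{3\pi}{2}$ and the nematic state $f_1$ for $\lambda>\frac{3\pi}{2}$. Every other equilibrium has positive index.
\end{theorem}

These theorems also describe the long time behavior of the Smoluchowski equation
\begin{equation}\label{eq:smol}
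\partial_tf=\partial_\theta\left(\partial_\theta f+f\,\partial_\theta U\right),
\end{equation}
where $U$ depends on $f$ as in \eqref{eq:EL}.

\begin{corollary}\label{cor:dyn}
Let $f(t)$, $t\geq0$, be a smooth positive solution of \eqref{eq:smol} with mass one. There is an $n\in\{0,\dots,N\}$ such that the $C^2$ distance from $f(t)$ to the set of rotations of $f_n$ tends to zero. In particular, the isotropic state is globally attracting for all $\lambda\leq\frac{3\pi}{2}$.
\end{corollary}

All three results are proved in Section \ref{sec:global}. Section \ref{sec:future} lists some problems which our method leaves open.

\section{Outline of Proof}

Theorem \ref{thm:main} amounts to two statements: (a) the equilibria of a given minimal period form a single curve, so there are no isolas, and (b) the concentration is monotone along this curve, so there are no folds. Uniqueness of periodic orbits for Wright's delay equation is divided in the same way in \cite{lessard,jaquette}.

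Statement (a) is proved in Section \ref{sec:branches}. We parametrize solutions by the oscillation of $\log f$. With this choice the period is monotone in the one remaining parameter.

The difficulty in (b) is that $\lambda$ is an integral of the solution, rather than a coefficient of the differential equation. A fold therefore corresponds to a kernel element of a linear problem with a mass constraint. In Section \ref{sec:super} we pass to the cumulative mass, which turns the constraint into a Dirichlet condition. The resulting operator is nonlocal, but it obeys a comparison principle, and we exhibit an explicit positive strict supersolution. Section \ref{sec:global} deduces (b) and counts the unstable directions.

We write $\avg{\cdot}$ for the mean over $\T$.

\subsection{A Differential Equation}

We first recall the reduction to an ordinary differential equation (cf.\ \cite{clw}). It rests on the distributional identity
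\begin{equation}\label{eq:green}
(\partial_\theta^2+1)\,|\sin\theta|=2\delta_0\qquad\text{on }\T .
\end{equation}

\begin{lemma}\label{lem:ode}
If $f$ is an equilibrium at concentration $\lambda$, then $x:=\log(2\lambda f)$ is a smooth $\pi$-periodic solution of
\begin{equation}\label{eq:ode}
x''+x+e^x=b
\end{equation}
for some $b\in\R$, and $\max x-\min x\leq\lambda$. Conversely, if $x$ is a $\pi$-periodic solution of \eqref{eq:ode} for some $b$, then $f=e^x/(2\lambda)$ is an equilibrium at concentration $\lambda=\frac12\int_\T e^x$.
\end{lemma}

\begin{proof}
For any probability density, $U$ is Lipschitz, $0\leq U\leq\lambda$, and $U''+U=2\lambda f$ by \eqref{eq:green}. If $f$ is an equilibrium, then $x+U$ is constant. This gives \eqref{eq:ode}, hence smoothness, and the bound on the oscillation of $x$.

Conversely, suppose that $x$ solves \eqref{eq:ode} and define $\lambda$ and $f$ as stated. Then $v=x+U-b$ is a $\pi$-periodic solution of $v''+v=0$. Therefore $v=0$, which is \eqref{eq:EL}.
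\end{proof}

Throughout, we associate with an equilibrium the quantities
\[
\rho:=e^x=2\lambda f,\qquad m:=\avg{\rho}=2\lambda/\pi .
\]

\subsection{The Second Variation}

Let $K$ be the inverse of $-\partial_\theta^2-1$ on the mean zero functions in $L^2(\T)$. It multiplies $e^{2ij\theta}$, $j\neq0$, by $1/(4j^2-1)$, so it is compact and positive definite. By \eqref{eq:green}, convolution with $|\sin|$ acts on mean zero functions as $-2K$. Hence
\begin{equation}\label{eq:FK}
\cF(f)=\int_\T f\log f+\frac{\lambda}{\pi}-\lambda\int_\T(f-f_0)\,K(f-f_0).
\end{equation}
If $f$ is an equilibrium and $\xi$ is bounded with mean zero, then $\cF(f+\epsilon\xi)=\cF(f)+\epsilon^2\lambda H(\xi)+O(\epsilon^3)$, where
\begin{equation}\label{eq:H}
H(\xi):=\int_\T\frac{\xi^2}{\rho}-\int_\T\xi\,K\xi .
\end{equation}

\section{Parametrizing the Branches}\label{sec:branches}

The potential $\frac12x^2+e^x-bx$ of \eqref{eq:ode} is strictly convex and coercive. Every nonconstant solution is therefore periodic. After a translation it is even, has a minimum at $0$, and satisfies $x'>0$ on $(0,\tau)$, where $2\tau$ is its minimal period. Moreover $x''\neq0$ at $0$ and $\tau$. The solution is $\pi$-periodic exactly when $\tau=\pi/(2n)$ for an integer $n\geq1$.

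\begin{proposition}\label{prop:branch}
Fix $n\geq1$. For each $d>0$ there is exactly one pair $(x_{n,d},b)$ solving \eqref{eq:ode} such that $x_{n,d}$ has minimal period $\pi/n$, has a minimum at $0$, and satisfies $\max x_{n,d}-\min x_{n,d}=d$. This pair is analytic in $d$ and extends analytically to $d=0$, with $x_{n,0}\equiv\log(4n^2-1)$. The concentration
\[
\Lambda_n(d):=\frac12\int_\T e^{x_{n,d}}
\]
satisfies $\Lambda_n(0)=\lambda_n$ and $\Lambda_n(d)\geq d$.
\end{proposition}

\begin{proof}
Let $x$ be a solution with a minimum at $0$ and oscillation $d>0$. Put $c:=e^{x(0)}$ and $s:=x-x(0)$. With $\beta=b-x(0)$ we have
\begin{equation}\label{eq:ivp}
s''+s+ce^s=\beta,\qquad s(0)=s'(0)=0,
\end{equation}
and so $s'^2=2\beta s-s^2-2c(e^s-1)$. The right side vanishes at $s=d$, which forces
\begin{equation}\label{eq:beta}
\beta=\frac d2+c\,\frac{e^d-1}{d}.
\end{equation}
Substituting this value gives
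\begin{equation}\label{eq:energy}
s'^2=s(d-s)+2c\Big[1+\frac sd(e^d-1)-e^s\Big]=s(d-s)\big(1+c\,q(s,d)\big).
\end{equation}
Here $q$ is twice the second divided difference of the exponential at $0,s,d$, that is,
\[
q(s,d)=2\int_0^1\int_0^{1-u}e^{us+vd}\,dv\,du .
\]
The function $q$ is analytic and positive on $\R^2$, and $q(0,0)=1$.

Conversely, take any $c,d>0$ and define $\beta$ by \eqref{eq:beta}. The solution of \eqref{eq:ivp} satisfies \eqref{eq:energy}, whose right side is positive on $(0,d)$ with simple zeros at the endpoints. Hence $s$ oscillates between $0$ and $d$. The substitution $s=d\sin^2\varphi$ shows that its half period is
\[
\tau(c,d)=2\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1+c\,q(d\sin^2\varphi,d)}} .
\]
This expression is analytic for $c>0$ and $d\in\R$. For fixed $d$ it has $\partial_c\tau<0$, and it decreases from $\pi$ to $0$ as $c$ runs over $(0,\infty)$. So the equation $\tau(c,d)=\pi/(2n)$ has a unique solution $c=c_n(d)$, which is analytic by the implicit function theorem.

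By \eqref{eq:ivp} and \eqref{eq:beta}, the function $x_{n,d}=\log c_n(d)+s$ and the constant $b$ are analytic in $d$ as well. At $d=0$ we have $\beta=c$ and $\tau=\pi/\sqrt{1+c}$. Thus $s\equiv0$ and $c_n(0)=4n^2-1$, which gives $\Lambda_n(0)=\lambda_n$. The bound $\Lambda_n(d)\geq d$ follows from Lemma \ref{lem:ode}.
\end{proof}

\section{A Positive Supersolution}\label{sec:super}

In this section we fix $n\geq1$ and $d>0$, and write $x=x_{n,d}$, $\tau=\pi/(2n)$ and $I=(0,\tau)$. By symmetry, the mean of $\rho$ over $I$ is $m$.

\subsection{The Linearized Operator}

Let $G$ be the inverse of $-\partial_\theta^2-1$ on $I$ with Dirichlet conditions. Since $\tau<\pi$, it exists and has the positive symmetric kernel
\[
G(\theta,\sigma)=\frac{\sin(\min\{\theta,\sigma\})\,\sin(\tau-\max\{\theta,\sigma\})}{\sin\tau}.
\]

\begin{definition}
For functions $\Phi$ vanishing at $0$ and $\tau$, define
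\[
\cL\Phi:=-\Big(\frac{\Phi'}{\rho}\Big)'-\Phi-G\Phi,\qquad
Q(\Phi):=\int_I\Big(\frac{\Phi'^2}{\rho}-\Phi^2-\Phi\,G\Phi\Big).
\]
\end{definition}

The function $\Phi$ represents a perturbation of the mass in $[0,\theta]$. The following lemma lets us evaluate $\cL$ without computing $G\Phi$.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ and $v$ be smooth on $[0,\tau]$, with $\Phi=v'=0$ at both endpoints. If $v''+v+\Phi'$ is constant, then
\[
v'=-\Phi-G\Phi\qquad\text{and}\qquad\cL\Phi=\Big(v-\frac{\Phi'}{\rho}\Big)' .
\]
\end{lemma}

\begin{proof}
The function $w=v'+\Phi$ vanishes at both endpoints. Differentiating the hypothesis gives $w''+w=\Phi$. Hence $w=-G\Phi$, and both identities follow.
\end{proof}

\subsection{Positivity}

We apply Lemma \ref{lem:transfer} to two positive functions built from $\rho$. The image of each under $\cL$ changes sign, but a suitable combination of the images does not.

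\begin{proposition}\label{prop:super}
Let $z:=\log(\rho/m)$ and
\[
\Psi(\theta):=\rho'(\theta)+2(1+m)\int_0^\theta(m-\rho).
\]
Then $\Psi>0$ on $I$, $\Psi(0)=\Psi(\tau)=0$, and
\begin{equation}\label{eq:key}
\cL\Psi=2x'\Big[-\avg{z}+\big(e^{-z}-1+z\big)+2m\big(\cosh z-1\big)\Big].
\end{equation}
In particular, there is a $\kappa>0$ such that $\cL\Psi\geq\kappa\Psi$ on $I$.
\end{proposition}

\begin{proof}
Let $\Phi_1(\theta):=\int_0^\theta(m-\rho)$. It vanishes at both endpoints, and it is positive on $I$ because $\Phi_1''=-\rho'<0$. By \eqref{eq:ode}, the pair $(\Phi,v)=(\Phi_1,-x)$ satisfies $v''+v+\Phi'=m-b$. Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:L1}
\cL\Phi_1=\Big(-x-\frac m\rho+1\Big)'=-x'\,(1-e^{-z}).
\end{equation}

Next let $\Phi_2:=\rho'=\rho x'$, which is also positive on $I$ and zero at the endpoints. Take $v=x''$. Then $v'=-(1+\rho)x'$ vanishes at the endpoints, and differentiating \eqref{eq:ode} twice gives $v''+v+\Phi_2'=0$. Since $\rho''/\rho=x''+x'^2$, Lemma \ref{lem:transfer} gives
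\begin{equation}\label{eq:L2}
\cL\Phi_2=-(x'^2)'=-2x'x'' .
\end{equation}

Averaging \eqref{eq:ode} shows that $b=\avg{x}+m$, and therefore
\[
-x''=z-\avg{z}+m(e^z-1).
\]
As $\Psi=\Phi_2+2(1+m)\Phi_1$, equations \eqref{eq:L1} and \eqref{eq:L2} yield
\[
\cL\Psi=2x'\big[z-\avg{z}+m(e^z-1)-(1+m)(1-e^{-z})\big],
\]
which rearranges to \eqref{eq:key}.

The last two terms in the bracket of \eqref{eq:key} are nonnegative. Since $\avg{e^z}=1$ and $z$ is not constant, Jensen's inequality gives $\avg{z}<0$. Hence $\cL\Psi\geq2|\avg{z}|\,x'$. Finally, $x'$ is positive on $I$ with simple zeros at the endpoints, so $\Psi\leq Cx'$ on $I$ for some $C>0$. We may take $\kappa=2|\avg{z}|/C$.
\end{proof}

To turn this into an estimate on $Q$ we use the classical ground state substitution; see \cite{frank} for its nonlocal form.

\begin{theorem}\label{thm:positive}
For every $\Phi\in H_0^1(I)$ we have $Q(\Phi)\geq\kappa\int_I\Phi^2$. Furthermore, if $\Phi$ is smooth on $[0,\tau]$, vanishes at the endpoints and satisfies $\cL\Phi\leq0$, then $\Phi\leq0$.
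\end{theorem}

\begin{proof}
By density it suffices to prove the inequality for $\Phi\in C_c^\infty(I)$. Write $\Phi=\Psi\eta$. Integration by parts gives
\[
\int_I\frac{\Phi'^2}{\rho}=\int_I\frac{\Psi^2\eta'^2}{\rho}-\int_I\eta^2\,\Psi\Big(\frac{\Psi'}{\rho}\Big)' ,
\]
and the symmetry of $G$ gives
\[
\int_I\Phi\,G\Phi=\int_I\eta^2\,\Psi\,G\Psi-\frac12\int_I\int_IG(\theta,\sigma)\Psi(\theta)\Psi(\sigma)\big(\eta(\theta)-\eta(\sigma)\big)^2d\theta\,d\sigma .
\]
Since $G$ and $\Psi$ are positive, it follows from Proposition \ref{prop:super} that
\[
Q(\Phi)\geq\int_I\eta^2\,\Psi\,\cL\Psi\geq\kappa\int_I\Phi^2 .
\]

For the second claim, split $\Phi=\Phi^+-\Phi^-$ into positive and negative parts. Then
\[
0\geq\int_I\Phi^+\cL\Phi=Q(\Phi^+)+\int_I\Phi^+G\Phi^-\geq\kappa\int_I(\Phi^+)^2,
\]
so $\Phi^+=0$.
\end{proof}

\section{Global Bifurcation Diagram}\label{sec:global}

We can now exclude folds. For $f=e^{x_{n,d}}/(2\Lambda_n(d))$, define
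\[
S_n(d):=-\int_\T f\cos2n\theta\,d\theta .
\]
Since $f$ is even, $\pi/n$-periodic and increasing on $I$, the number $S_n(d)$ is positive and equals the order parameter in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:fold}
For all $n\geq1$ and $d>0$ we have $\Lambda_n'(d)>0$ and $S_n'(d)>0$.
\end{proposition}

\begin{proof}
Let a dot denote $\partial_d$, and put $\alpha:=\dot m/m=\Lambda_n'/\Lambda_n$. The interval $I$ does not depend on $d$. Differentiating along the branch, we find
\[
\dot x''+\dot x+\dot\rho=\dot b,\qquad\dot x'(0)=\dot x'(\tau)=0,\qquad\dot x(\tau)-\dot x(0)=1 .
\]
Define
\[
\Phi(\theta):=\int_0^\theta(\dot\rho-\alpha\rho),\qquad v:=\dot x-\alpha x .
\]
Then $\Phi(\tau)=\tau(\dot m-\alpha m)=0$ and $v''+v+\Phi'=\dot b-\alpha b$. Also $\Phi'/\rho=\dot x-\alpha$, which is not constant, so $\Phi\neq0$. Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:tangent}
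\cL\Phi=-\alpha x' .
\end{equation}
If $\alpha=0$, then $Q(\Phi)=0$, contradicting Theorem \ref{thm:positive}. Hence $\Lambda_n'$ has no zero in $(0,\infty)$. Because $\Lambda_n(d)\geq d$, its sign is positive.

Now \eqref{eq:tangent} and Theorem \ref{thm:positive} show that $\Phi\leq0$. Since $\Phi'=2\Lambda_n\dot f$ on $I$, we obtain
\[
S_n'(d)=-\frac{n}{\Lambda_n}\int_I\Phi'\cos2n\theta\,d\theta=-\frac{2n^2}{\Lambda_n}\int_I\Phi\sin2n\theta\,d\theta>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonconstant equilibrium has minimal period $\pi/n$ for some $n\geq1$. By Lemma \ref{lem:ode} and Proposition \ref{prop:branch}, the rotation classes of such equilibria at concentration $\lambda$ correspond bijectively to the solutions $d>0$ of $\Lambda_n(d)=\lambda$. By Propositions \ref{prop:branch} and \ref{prop:fold}, the map $\Lambda_n$ is an increasing analytic diffeomorphism from $(0,\infty)$ onto $(\lambda_n,\infty)$. This proves the count and the analytic dependence on $\lambda$. The limit $\lambda\downarrow\lambda_n$ corresponds to $d\downarrow0$, where $x_{n,d}$ tends to a constant. The order parameter is increasing by Proposition \ref{prop:fold}.
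\end{proof}

For the index we need the following standard facts about Hill's equation.

\begin{lemma}[See Chapters 2 and 3 in \cite{eastham}]\label{lem:hill}
Let $V$ be real, continuous and $T$-periodic, and let $\mu_0<\mu_1\leq\mu_2<\mu_3\leq\cdots$ be the $T$-periodic eigenvalues of $-\partial_\theta^2+V$.
\begin{enumerate}[(i)]
\item A real periodic eigenfunction with exactly two zeros in $[0,T)$ belongs to $\mu_1$ or $\mu_2$.
\item Let $|\zeta|=1$ and $\zeta\neq1$. Under the condition $y(\theta+T)=\zeta y(\theta)$ the operator has exactly two eigenvalues, counted with multiplicity, in $(\mu_0,\mu_1)$. All of its other eigenvalues are larger than $\mu_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We compute the indices first and then compare free energies.
\begin{enumerate}
\item At $f_0$ we have $\rho\equiv m$. The form \eqref{eq:H} is diagonal, with eigenvalue $1/m-1/(4j^2-1)$ on $\cos2j\theta$ and $\sin2j\theta$. This is negative exactly when $\lambda_j<\lambda$, so the index is $2N$.

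\item Let $1\leq n\leq N$, and extend $H$ to a Hermitian form on complex functions. The mean zero subspace of $L^2(\T)$ splits as
\[
X_{\rm even}\oplus X_{\rm odd}\oplus X_1\oplus\dots\oplus X_{n-1}.
\]
The first two summands consist of the even and the odd $\pi/n$-periodic functions with mean zero. The space $X_j$ is defined by $\xi(\theta+\pi/n)=e^{2\pi ij/n}\xi(\theta)$. The splitting is orthogonal for $H$, because $\rho$ is even and $\pi/n$-periodic, and $K$ commutes with rotations and reflections.

\item Let $\xi\in X_{\rm even}$ be real and smooth. Put $\Phi(\theta)=\int_0^\theta\xi$ and $v=K\xi$. Then $v''+v+\Phi'=0$, and $\Phi=v'=0$ at the endpoints of $I$. By Lemma \ref{lem:transfer},
\[
\int_I\xi\,K\xi=-\int_I\Phi v'=\int_I\Phi\,(\Phi+G\Phi).
\]
Hence $H(\xi)=2nQ(\Phi)$, and by continuity this holds for all real $\xi\in X_{\rm even}$. By Theorem \ref{thm:positive}, the form $H$ is positive definite on $X_{\rm even}$.

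\item Each remaining summand is invariant under $K$ and under multiplication by $\rho^{\pm1/2}$. On it we have
\[
H(\rho^{1/2}\eta)=\|\eta\|^2-\|K^{1/2}\rho^{1/2}\eta\|^2 .
\]
The form of the Hill operator $A:=-\partial_\theta^2-1-\rho$, evaluated at $K^{1/2}\eta$, equals $\|\eta\|^2-\|\rho^{1/2}K^{1/2}\eta\|^2$. A compact operator and its adjoint have the same nonzero singular values. So $H$ and $A$ have the same index and nullity on each of these summands.

\item Differentiating \eqref{eq:ode} gives $Ax'=0$. On $X_{\rm odd}$ the operator $A$ is equivalent to the Dirichlet problem on $I$, and $x'>0$ is its ground state. This contributes index zero and nullity one. The corresponding kernel element of $H$ is $\rho x'=2\lambda f_n'$.

The function $x'$ has exactly two zeros in $[0,\pi/n)$. By Lemma \ref{lem:hill} with $T=\pi/n$, we have $0\in\{\mu_1,\mu_2\}$, and $A$ has index two and nullity zero on each $X_j$. In total $f_n$ has index $2(n-1)$ and nullity one.

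\item Fix any $n\geq1$. The functional $\cF$ has a minimizer $f$ among $\pi/n$-periodic probability densities. Indeed, the entropy is weakly lower semicontinuous with weakly compact sublevel sets in $L^1$, and the interaction term is bounded and weakly sequentially continuous.

Any such minimizer is an equilibrium. To see this, let $U$ be its potential and $g=e^{-U}/\int_\T e^{-U}$, which is also $\pi/n$-periodic. The interaction term is concave by \eqref{eq:FK}, so
\[
\cF(g)-\cF(f)\leq\int_\T\big(g\log g-f\log f+U(g-f)\big)=-\int_\T f\log\frac fg .
\]
The right side is negative unless $f=g$. Taking $n=1$ and using Theorem \ref{thm:main}, we conclude that $f_0$ is the unique global minimizer when $N=0$.

\item Let $1\leq n<k\leq N$. The function $g(\theta)=f_k(n\theta/k)$ is a $\pi/n$-periodic probability density with the same entropy as $f_k$. This rescaling moves the Fourier coefficient at frequency $2kj$ to frequency $2nj$, where the multiplier of $K$ is strictly larger. By \eqref{eq:FK}, $\cF(g)<\cF(f_k)$. So the minimum of $\cF$ over $\pi/n$-periodic densities is less than $\cF(f_k)$ for every $k>n$.

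For $n\leq N$ that minimum is also less than $\cF(f_0)$, by Step 1. By Step 6 and Theorem \ref{thm:main}, it is therefore attained exactly at the rotations of $f_n$. This proves the ordering of the free energies, and the case $n=1$ identifies the global minimizers. The last assertion of the theorem follows from Steps 1 and 5.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
The drift in \eqref{eq:smol} satisfies $|\partial_\theta U|\leq\lambda$, and the mass is one. The parabolic Harnack inequality and H\"older estimate then show that, for $t\geq1$, the solution is bounded above and away from zero and is uniformly H\"older continuous. Since $\partial_\theta^2U=2\lambda f-U$, Schauder estimates give uniform parabolic $C^{2,\gamma}$ bounds for $t\geq2$ and some $\gamma>0$ (see \cite{lieberman} for these estimates).

Along the solution,
\[
\frac{d}{dt}\cF(f)=-\int_\T f\,\big|\partial_\theta(\log f+U)\big|^2 .
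\]
The right side is integrable in time because $\cF$ is bounded below. It is also uniformly continuous, so it tends to zero. Thus the $\omega$-limit set of $f(t)$ in $C^2$ is a nonempty, compact, connected set of equilibria. By Theorem \ref{thm:main} the equilibria form $N+1$ disjoint compact rotation orbits, and the $\omega$-limit set lies in one of them.
\end{proof}

\section{Future Work}\label{sec:future}

For convex particles other than rods, the excluded area is in general not a Green's function, and there is no analogue of \eqref{eq:ode}. It is natural to expect that the nematic state is still unique for sufficiently simple shapes.

\begin{conjecture}
Replace $|\sin|$ in \eqref{eq:F} by the excluded area of two congruent ellipses. Then $\cF$ has a unique minimizer up to rotation for every $\lambda>0$.
\end{conjecture}

Identities \eqref{eq:L1} and \eqref{eq:L2} come only from the exponential form of \eqref{eq:EL} and from rotation invariance, so they have counterparts for any convolution kernel. The differential equation entered Proposition \ref{prop:super} through the pointwise bound
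\[
-x''>(1+m)\Big(1-\frac m\rho\Big).
\]
Any positive constant in place of $1+m$ would serve equally well. Finding such a bound for ellipses would be a first step toward the conjecture.

For a mixture of rods with different lengths there is again an ordinary differential equation, now with one mass constraint for each species. We do not know a supersolution in that case. Our argument also does not address the classification of all critical points in three dimensions, where the local bifurcation picture is richer \cite{vollmer}.

Finally, Theorem \ref{thm:index} gives the unstable dimension of every equilibrium of \eqref{eq:smol}, but not the orbits which connect them. Is there a heteroclinic orbit from $f_k$ to a rotation of $f_n$ whenever $1\leq n<k\leq N$?

\end{document}
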